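# A short proof of the Penkov–Serganova equivalence for Mackey Lie algebras and their dense subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Serganova proved that the tensor modules over any dense subalgebra of a Mackey Lie algebra form a monoidal category equivalent to $\mathbb T_{\mathfrak{sl}(\infty)}$ or $\mathbb T_{\mathfrak o(\infty)}$. We give a short proof that assumes nothing about representations of infinite-dimensional Lie algebras. The key point is that, by Witt's theorem, the relevant matrix coefficients are polynomials in a finite corner of the matrix.

## 1. The theorem

The ground field is $\mathbb C$. We consider a space $R$ of arbitrary infinite dimension with a nondegenerate bilinear form $(\cdot,\cdot)$, of one of three types.

- **Types $\mathfrak o$ and $\mathfrak{sp}$.** Here $R=V$, and the form is symmetric or antisymmetric respectively.
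- **Type $\mathfrak{sl}$.** Here $R=V\oplus W$ for a nondegenerate pairing $V\times W\to\mathbb C$. The pairing is extended to a symmetric form for which $V$ and $W$ are isotropic.

**Convention.** In type $\mathfrak{sl}$, subspaces $E\subset R$ are required to satisfy $E=(E\cap V)\oplus(E\cap W)$, and linear maps between them are required to preserve the two summands.

The *Mackey Lie algebra* $\mathfrak g^M$ consists of all skew-adjoint endomorphisms of $R$. It is $\mathfrak{gl}^M(V,W)$, $\mathfrak o^M(V)$ or $\mathfrak{sp}^M(V)$. Its elements of finite rank, with trace zero on $V$ in type $\mathfrak{sl}$, form the subalgebra $\mathfrak g=\mathfrak{sl}(V,W)$, $\mathfrak o(V)$ or $\mathfrak{sp}(V)$. When $R$ has countable dimension, $\mathfrak g$ is $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ or $\mathfrak{sp}(\infty)$.

A *block* is a nondegenerate subspace $E\subset R$ of finite even dimension at least $6$. It is an orthogonal sum of hyperbolic planes, so its dimension determines it up to isometry. Every finite subset of $R$ lies in a block. We have $R=E\oplus E^\perp$, and $E^\perp$ has the same type as $R$.

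Let $\mathfrak k_E\subset\mathfrak g$ and $\mathfrak k_E^M\subset\mathfrak g^M$ be the annihilators of a block $E$. We recall the definitions of [PS].

- A $\mathfrak g$-module is *integrable* if each finite-dimensional subalgebra acts locally finitely.
- A module over $\mathfrak g$ (respectively $\mathfrak g^M$) satisfies the *large annihilator condition* if each vector is killed by some $\mathfrak k_E$ (respectively $\mathfrak k^M_E$).
- $\mathbb T_{\mathfrak g}$ and $\mathbb T_{\mathfrak g^M}$ are the categories of finite length modules that are integrable over $\mathfrak g$ and satisfy the large annihilator condition.
- A subalgebra $\mathfrak a\subset\mathfrak g^M$ *acts densely* on a $\mathfrak g^M$-module if, on any finite set of vectors, each element of $\mathfrak g^M$ agrees with some element of $\mathfrak a$. It is *dense* if it acts densely on $R$.
- $\mathbb T^R_{\mathfrak a}$ is the category of finite length $\mathfrak a$-subquotients of the modules $T(R)^{\oplus n}$, where $T(R)$ is the tensor algebra.

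**Theorem** (Penkov–Serganova).

**(a)** $\mathbb T_{\mathfrak g}=\mathbb T^R_{\mathfrak g}$ and $\mathbb T_{\mathfrak g^M}=\mathbb T^R_{\mathfrak g^M}$. These categories are closed under tensor products.

**(b)** For every dense subalgebra $\mathfrak a\subset\mathfrak g^M$, and in particular for $\mathfrak a=\mathfrak g$, restriction $\mathbb T_{\mathfrak g^M}\to\mathbb T^R_{\mathfrak a}$ is a monoidal equivalence.

**(c)** In type $\mathfrak{sl}$, these categories are monoidally equivalent to $\mathbb T_{\mathfrak{sl}(\infty)}$. In types $\mathfrak o$ and $\mathfrak{sp}$, they are monoidally equivalent to both $\mathbb T_{\mathfrak o(\infty)}$ and $\mathbb T_{\mathfrak{sp}(\infty)}$. The equivalences between categories of the same type are symmetric.

This contains Theorem 5.5, Corollary 7.6 and Theorem 7.9 of [PS].

### Previous work

The proof in [PS] builds on the countable-dimensional theory. That theory comprises the socle filtrations of tensor powers, due to Penkov and Styrkas [PSt], the injective integrable modules of [PS0], and the description of $\mathbb T_{\mathfrak g}$ by Dan-Cohen, Penkov and Serganova [DPS].

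With this in hand, [PS] proves that tensor powers are injective by computing the large annihilator parts of their duals. It identifies the simple objects by parabolic induction. It then shows that a functor to modules over a countable-dimensional subalgebra is a monoidal equivalence. The monoidal equivalence $\mathbb T_{\mathfrak o(\infty)}\simeq\mathbb T_{\mathfrak{sp}(\infty)}$ is quoted from Sam–Snowden [SS] and Serganova [Se].

I know of no simpler proof of the full theorem in the literature. Sam and Snowden describe the countable-dimensional categories by Brauer diagrams, but their objects are subquotients of tensor powers by definition. Chirvasitu's explicit equivalence [C] uses the theorem as an input. The ordered categories of Chirvasitu and Penkov [CP] give injectivity axiomatically, but require prior knowledge of the simple objects and of the constituents of tensor powers.

### What is new

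The new part is the proof. We establish directly the formula

$$\operatorname{Hom}_{\mathfrak g}\bigl(L,\operatorname{Sym}(R^{\oplus d})\bigr)\;\cong\;\operatorname{Hom}_{\mathfrak k_E}(L,\mathbb C),\qquad d=\dim(E\cap V). \tag{1}$$

It shows at once that tensor powers are injective and that every object embeds in a sum of them.

We therefore need no classification of simple modules, highest weights, Young diagrams, socle filtrations or reduction to countable dimension. All three types are treated together, and the equivalence between types $\mathfrak o$ and $\mathfrak{sp}$ is proved along the way. No result of the papers above is assumed.

Several ideas are borrowed. Labelling double cosets by matrix corners comes from Olshanski's work on unitary representations [O]; see also [N]. Recovering the category from its injectives is the strategy of [DPS] and [PS]. The diagrams in §4 are the downward Brauer diagrams of [SS]. The density argument in §5 is that of [PS, §7].

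## 2. Classical inputs

We use Weyl's complete reducibility theorem, the comparison theorem for injective resolutions, the Künneth formula over a field, and the three facts below.

For a block $E$, let $G(E)$ be $SL(E\cap V)$, $SO(E)$ or $Sp(E)$, acting on $E$ by isometries and trivially on $E^\perp$. It is a connected algebraic group with simple Lie algebra $\mathfrak g(E)$, and $\mathfrak g=\bigcup_E\mathfrak g(E)$.

Put $G=\bigcup_EG(E)$, and let $K_E\subset G$ be the pointwise stabilizer of $E$. Then $K_E$ and $\mathfrak k_E$ are the directed unions of $G(B)$ and $\mathfrak g(B)$ over blocks $B\subset E^\perp$. A function on $G$ is *regular* if it is regular on each $G(E)$.

**Integration.** Call a $\mathfrak g$-module *smooth* if it is integrable and satisfies the large annihilator condition. Smoothness is preserved by direct sums, tensor products and subquotients, and $R$ is smooth.

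A smooth module integrates to compatible rational actions of the groups $G(E)$, and hence to an action of $G$. For $SL$ and $Sp$ this follows from simple connectedness. In type $\mathfrak o$ we first obtain compatible actions of the groups $\operatorname{Spin}(E)$. Their common central element $-1$ fixes each vector $l$, because it lies in $\operatorname{Spin}(B)$ for a block $B$ with $\mathfrak g(B)l=0$. So these actions descend to $SO(E)$.

By connectedness, $\mathfrak g$-maps and $G$-maps between smooth modules are the same. So are $\mathfrak k_E$-maps and $K_E$-maps.

**Witt's theorem.** *Let $E,F$ be blocks, and let $h,h':F\to E^\perp$ be injective linear maps with $(hx,hy)=(h'x,h'y)$ for all $x,y$. Then $h'=kh$ for some $k\in K_E$.*

Apply the usual extension theorem in a block $B\subset E^\perp$ containing both images. Then correct the determinant on a hyperbolic plane orthogonal to $E\oplus B$.

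For completeness, here is the extension theorem in type $\mathfrak{sl}$. The map $h$ amounts to an injection $i:F\cap V\to B\cap V$ and a surjection $p:B\cap V\to(F\cap W)^*$. The hypothesis is $pi=p'i'$, and we need $k\in GL(B\cap V)$ with $ki=i'$ and $p'k=p$. Write $F\cap V=\ker(pi)\oplus U$. Choose complements $C\supset iU$ of $\ker p$ and $C'\supset i'U$ of $\ker p'$. On $C$, take $k=(p'|_{C'})^{-1}p$. On $\ker p$, take any isomorphism onto $\ker p'$ that agrees with $i'i^{-1}$ on $i(\ker(pi))$.

**The first fundamental theorem** [W, Chapters II and VI]. A *word* of length $n\geq0$ is a module $A=R_1\otimes\dots\otimes R_n$, where each $R_i$ is $V$ or, in type $\mathfrak{sl}$, possibly $W$. Thus $R^{\otimes n}$ is the direct sum of the words of length $n$.

A *matching* of $A$ is a partition $\mu$ of $\{1,\dots,n\}$ into pairs. In type $\mathfrak{sl}$, each pair must join a $V$ to a $W$. Put

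$$\beta_\mu(r_1\otimes\dots\otimes r_n)=\prod_{\{i<j\}\in\mu}(r_i,r_j).$$

*If $F$ is a block with $\dim(F\cap V)>n$, then the $\beta_\mu$ span the $G(F)$-invariant functionals on $A\cap F^{\otimes n}$.* The dimension bound excludes determinants.

## 3. Corners and reciprocity

For blocks $E\subset F$ and $g\in G$, write

$$g|_F=c(g)+h(g),\qquad c(g):F\to E,\quad h(g):F\to E^\perp .$$

We call $c(g)$ the *corner* of $g$. It depends only on the double coset $K_EgK_F$.

**Lemma 1.** *The map $c:G\to\operatorname{Hom}(F,E)$ is surjective. Every regular function $f$ on $G$ that is constant on the double cosets $K_EgK_F$ is a polynomial in $c(g)$.*

*Proof.* We first construct a polynomial section of $c$. Give $F^{\oplus3}$ the form $(x_1,y_3)+(x_2,y_2)+(x_3,y_1)$. The sum of the two outer copies of $F$ is isometric to a block in $F^\perp$. We may therefore identify $F^{\oplus3}$ with a block $B_0\subset R$ in which $F$ is the middle copy.

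For $a\in\operatorname{End}(F)$ with adjoint $a^*$, the operators

$$X_a(x_1,x_2,x_3)=(0,\,ax_1,\,-a^*x_2),\qquad Y(x_1,x_2,x_3)=(x_2,\,-x_3,\,0)$$

are skew-adjoint and have cube zero. Hence $s(a)=\exp(X_{a-1})\exp(Y)$ lies in $G(B_0)$ and depends polynomially on $a$. We compute

$$s(a)(0,x,0)=\exp(X_{a-1})(x,x,0)=(x,\,ax,\,*).$$

So for $a\in\operatorname{Hom}(F,E)\subset\operatorname{End}(F)$ we have $c(s(a))=a$, and $h(s(a))$ is injective. In particular, $c$ is surjective.

Now let $g\in G$ be such that $h(g)$ is injective, and put $g_0=s(c(g))$. Since $g$ and $g_0$ are isometries with the same corner,

$$(h(g)x,h(g)y)=(x,y)-(c(g)x,c(g)y)=(h(g_0)x,h(g_0)y).$$

Witt's theorem gives $k\in K_E$ with $h(g)=kh(g_0)$. Then $g$ and $kg_0$ agree on $F$, so $g\in K_Eg_0K_F$. Therefore

$$f(g)=(f\circ s)(c(g)). \tag{2}$$

For any block $B\supset B_0$, the elements $g\in G(B)$ with $h(g)$ injective form a Zariski open set containing $s(0)$. Since $G(B)$ is irreducible, (2) holds on all of $G(B)$, and hence on $G$. Finally, $f\circ s$ is a polynomial. ∎

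**Proposition 2.** *Words are injective in the category of smooth modules. Every object of $\mathbb T_{\mathfrak g}$ embeds in a finite direct sum of words.*

*Proof.* Fix a block $E$, and put $d=\dim(E\cap V)$ and $P=\operatorname{Sym}(R^{\oplus d})$.

*Step 1: formula (1).* In types $\mathfrak o$ and $\mathfrak{sp}$, let $e_1,\dots,e_d$ be a basis of $E$. In type $\mathfrak{sl}$, let $e_i=v_i+w_i$ for bases $(v_i)$ of $E\cap V$ and $(w_i)$ of $E\cap W$. Send $(r_1,\dots,r_d)\in R^{\oplus d}$ to the function

$$g\longmapsto\sum_i(e_i,gr_i).$$

This extends to an algebra map from $P$ to functions on $G$. It is equivariant when $G$ acts on functions by right translation.

For each block $F\supset E$, this map identifies $F^{\oplus d}$ with the linear functions of the corner $c(g)\in\operatorname{Hom}(F,E)$. Since $c$ is surjective, it identifies $\operatorname{Sym}(F^{\oplus d})$ with the polynomials in the corner. By Lemma 1, it thus identifies $P$ with the regular functions that are left $K_E$-invariant and right $K_F$-invariant for some $F$.

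Let $L$ be smooth. A $K_E$-invariant functional $\varphi$ on $L$ now gives a $G$-map

$$u:L\to P,\qquad u(l)(g)=\varphi(gl).$$

Conversely, a $G$-map $u:L\to P$ gives the $K_E$-invariant functional $\varphi(l)=u(l)(1)$. These constructions are mutually inverse and natural in $L$. This proves (1).

*Step 2: invariant functionals extend.* Let $N$ be a $\mathfrak k_E$-submodule of a smooth module $L$. For each block $B\subset E^\perp$, complete reducibility gives a $\mathfrak g(B)$-stable complement to $N$, so $N\cap\mathfrak g(B)L=\mathfrak g(B)N$. Taking the union over $B$ gives $N\cap\mathfrak k_EL=\mathfrak k_EN$. Thus $N/\mathfrak k_EN$ embeds in $L/\mathfrak k_EL$, and every $\mathfrak k_E$-invariant functional on $N$ extends to one on $L$.

*Step 3: conclusion.* Apply Step 2 to $\mathfrak g$-submodules $N$. By (1), the module $P=\operatorname{Sym}(R)^{\otimes d}$ is injective. Every word of length at most $d$ is a direct summand of $P$, and $d$ can be arbitrarily large. So words are injective.

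Given $0\neq l\in L$, choose $E$ with $\mathfrak k_El=0$ and apply Step 2 to $N=\mathbb Cl$. By (1), some $\mathfrak g$-map $L\to P$ does not kill $l$. Symmetrization embeds $P$ in a direct sum of words, so some $\mathfrak g$-map from $L$ to a word does not kill $l$. Hence the kernels of all maps from $L$ to words intersect in zero. If $L$ has finite length, finitely many of these kernels already intersect in zero. ∎

## 4. The category of words

Let $\mathcal I_R$ be the full monoidal subcategory of $\mathfrak g$-modules whose objects are the finite direct sums of words.

**Lemma 3.** *Words have finite length, so $\mathcal I_R\subset\mathbb T_{\mathfrak g}$.*

*Proof.* A strict chain of $\ell$ inclusions of submodules of $R^{\otimes n}$ stays strict on intersecting with $F^{\otimes n}$, for every sufficiently large block $F$. By complete reducibility, $\ell\le\dim\operatorname{End}_{G(F)}(F^{\otimes n})$. Since $F$ is self-dual, this is the dimension of the space of invariant functionals on $F^{\otimes 2n}$. The first fundamental theorem bounds it in terms of $n$ alone. ∎

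**Lemma 4.** *If $R$ and $R'$ have the same type, then $\mathcal I_R\simeq\mathcal I_{R'}$ as linear symmetric monoidal categories. If they have types $\mathfrak o$ and $\mathfrak{sp}$, then $\mathcal I_R\simeq\mathcal I_{R'}$ as linear monoidal categories.*

*Proof.* We find bases of the morphism spaces whose structure constants do not depend on $R$.

*Invariant functionals.* Given a matching $\mu$ of a word $A$, choose mutually orthogonal hyperbolic planes, one for each pair $\{i<j\}\in\mu$. In that plane choose $r_i\in R_i$ and $r_j\in R_j$ with $(r_i,r_j)=1$. The *test tensor* $t_\mu=r_1\otimes\dots\otimes r_n$ satisfies $\beta_\nu(t_\mu)=\delta_{\mu\nu}$.

So the $\beta_\mu$ are linearly independent on every large block. The coefficients of an invariant functional, given on each large block by the first fundamental theorem, are therefore independent of the block. Thus the $\beta_\mu$ form a basis of $\operatorname{Hom}_{\mathfrak g}(A,\mathbb C)$.

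*Morphisms.* Let $u:A\to A'$ be a $\mathfrak g$-map between words of lengths $n$ and $m$. Let $A''$ be the word $A'$, with $V$ and $W$ interchanged in type $\mathfrak{sl}$. Then $u$ is determined by the invariant functional

$$t\otimes t''\longmapsto(u(t),t'')$$

on $A\otimes A''$, where tensors are paired factor by factor. Write this functional as $\sum\lambda_\mu\beta_\mu$.

Suppose that a pair of $\mu$ joins two positions of $A''$. Build $t_\mu=t\otimes t''$, choosing the plane for that pair last. At that point $t$ is already fixed. We can therefore choose the last plane orthogonal to a block $F$ that contains the other planes and satisfies $u(t)\in F^{\otimes m}$. This gives $\lambda_\mu=(u(t),t'')=0$.

Call the remaining matchings *diagrams*. Each is realized by a $\mathfrak g$-map that contracts some pairs of factors of $A$ and permutes the others. These maps therefore form a basis of $\operatorname{Hom}_{\mathfrak g}(A,A')$.

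*Structure constants.* We normalize the signs as follows. Let $b:R\otimes R\to\mathbb C$ be the form. For $\sigma\in S_n$, let $[\sigma]$ be the corresponding permutation of tensor factors, multiplied by $\operatorname{sgn}\sigma$ in type $\mathfrak{sp}$. Represent a diagram with $p$ contractions by

$$D_{\sigma,p}=(1^{\otimes m}\otimes b^{\otimes p})\circ[\sigma],\qquad n=m+2p,$$

for a suitable $\sigma$. This map depends only on the diagram. Indeed, exchanging two contracted pairs is an even permutation. Exchanging the two members of a pair introduces two cancelling signs in type $\mathfrak{sp}$, and no sign otherwise.

Directly from the definition,

$$D_{\tau,q}\circ D_{\sigma,p}=D_{(\tau\times1_{2p})\sigma,\;p+q},\qquad D_{\sigma,p}\otimes D_{\sigma',p'}=D_{\rho(\sigma\times\sigma'),\;p+p'}.$$

Here $\rho$ moves the $2p$ contracted factors of the first map past the uncontracted factors of the second. It is even, so no sign appears.

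These rules do not depend on $R$, and they are identical in types $\mathfrak o$ and $\mathfrak{sp}$. Matching words with words and $D_{\sigma,p}$ with $D_{\sigma,p}$, and extending to direct sums, gives the required equivalence. If the types agree, it preserves permutations of factors and so is symmetric. ∎

## 5. Proof of the theorem

**Part (a) for $\mathfrak g$.** By Proposition 2 and Lemma 3, the objects of $\mathbb T_{\mathfrak g}$ are, up to isomorphism, exactly the submodules of objects of $\mathcal I_R$. Hence $\mathbb T_{\mathfrak g}$ is closed under tensor products and is contained in $\mathbb T^R_{\mathfrak g}$. The reverse inclusion holds because subquotients of $T(R)^{\oplus n}$ are smooth.

**Part (c) for $\mathfrak g$.** Let $\mathcal K_R$ be the homotopy category of those complexes $I^0\to I^1\to\cdots$ in $\mathcal I_R$ for which $\operatorname{Hom}(I^\bullet,J)$ is exact at $\operatorname{Hom}(I^i,J)$ for all $i>0$ and all $J\in\mathcal I_R$. This definition, and the tensor product of complexes, involve only the linear monoidal category $\mathcal I_R$.

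Since $J$ is injective, the homology in question is $\operatorname{Hom}(H^i(I^\bullet),J)$. Since $H^i(I^\bullet)$ embeds in some $J$, the condition says exactly that $H^i(I^\bullet)=0$ for $i>0$. Thus $\mathcal K_R$ consists of injective resolutions.

By Proposition 2, every object of $\mathbb T_{\mathfrak g}$ has such a resolution. The comparison theorem says that maps lift to injective resolutions uniquely up to homotopy. Therefore

$$H^0:\mathcal K_R\longrightarrow\mathbb T_{\mathfrak g}$$

is an equivalence. By the Künneth formula, $\mathcal K_R$ is closed under tensor products and $H^0$ is symmetric monoidal. Lemma 4, with $R'$ of countable dimension, now gives (c) for $\mathbb T_{\mathfrak g}$.

**Density.** We use the following observation.

> **(D)** If $\mathfrak a$ acts densely on a $\mathfrak g^M$-module $L$, then every $\mathfrak a$-submodule of $L$ is a $\mathfrak g^M$-submodule. If $\mathfrak a$ acts densely on $L\oplus L'$, then every $\mathfrak a$-map $L\to L'$ is a $\mathfrak g^M$-map.

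The first statement is immediate from the definition. The second follows by applying the first to the graph of the map.

**Part (a) for $\mathfrak g^M$.** For every block $E$ we have

$$\mathfrak g^M=\mathfrak g+\mathfrak k_E^M .$$

Indeed, let $X\in\mathfrak g^M$ and let $\pi$ be the orthogonal projection onto $E^\perp$. Then $\pi X\pi\in\mathfrak k^M_E$, and $X-\pi X\pi$ has finite rank. In type $\mathfrak{sl}$, its trace on $V$ can be corrected by a finite rank element of $\mathfrak k_E^M$.

It follows that $\mathfrak g$ acts densely on every $\mathfrak g^M$-module satisfying the large annihilator condition. In particular, $\mathfrak g$ is dense.

Let $L\in\mathbb T_{\mathfrak g^M}$. By (D), $L$ has finite length over $\mathfrak g$, so its restriction lies in $\mathbb T_{\mathfrak g}$. Proposition 2 embeds it in a finite direct sum of words, and this embedding is a $\mathfrak g^M$-map by (D). Hence $\mathbb T_{\mathfrak g^M}\subset\mathbb T^R_{\mathfrak g^M}$.

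Conversely, $\mathfrak g^M$-subquotients of $T(R)^{\oplus n}$ inherit integrability and the large annihilator condition, so the two categories coincide. Closure under tensor products follows from the embeddings just obtained and Lemma 3.

**Part (b) and the rest of (c).** Let $\mathfrak a$ be dense. Finitely many tensors involve only finitely many vectors of $R$. By the Leibniz rule, $\mathfrak a$ therefore acts densely on $T(R)^{\oplus n}$, and hence on all its $\mathfrak g^M$-subquotients. As $n$ varies, this class of subquotients is closed under finite direct sums.

By (D), the subquotients, their lengths and the maps between them are the same over $\mathfrak a$ as over $\mathfrak g^M$. So restriction

$$\mathbb T_{\mathfrak g^M}=\mathbb T^R_{\mathfrak g^M}\longrightarrow\mathbb T^R_{\mathfrak a}$$

is an equivalence. It commutes with tensor products and with the symmetry, which proves (b). Finally, $\mathbb T^R_{\mathfrak a}\simeq\mathbb T_{\mathfrak g^M}\simeq\mathbb T_{\mathfrak g}$, so (c) holds for all these categories. ∎
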